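# Stable split-explicit schemes of arbitrary order for problems with fast and slow waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split-explicit methods and exponential integrators resolve fast linear waves and evaluate the remaining slow terms only a few times per step. On non-dissipative problems the standard methods are weakly unstable, and they are run with artificial damping. We first prove that no equilibrium-preserving one-step method which samples the fast flow at finitely many instants is stable uniformly in the fast operator. We then construct, for every $p\ge1$, a scheme which is exact for the fast waves alone, preserves all equilibria, and is contractive for arbitrary skew-adjoint fast and slow operators $F$ and $S$ under the condition $\tau\|S\|\le 1/2$. The operators need not commute. For periodic quasilinear symmetric hyperbolic systems we prove Sobolev bounds for general data and convergence of order $p$ for slowly varying solutions, both uniformly in the fast operator.

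*Keywords:* split-explicit methods, exponential integrators, barotropic–baroclinic splitting, low Mach number, strong stability.

## 1. Introduction

We study time integrators for conservative systems in which fast linear waves are coupled to slow dynamics. Split-explicit methods solve the fast subsystem with small steps and feed it with a few evaluations of the expensive slow terms. They are standard in weather prediction (Klemp & Wilhelmson, 1978; Wicker & Skamarock, 2002) and in ocean modelling, where the fast subsystem lives on the sea surface (Shchepetkin & McWilliams, 2005; Lan et al., 2022). With exact fast solves they become exponential or multirate infinitesimal methods (Hochbruck & Ostermann, 2010; Sandu, 2019).

The stability of these methods has long been a difficulty. Skamarock & Klemp (1992) found instabilities caused by the interaction of sound waves and advection, and removed them by filtering. Higdon & Bennett (1996) found instabilities in the barotropic–baroclinic splitting, and Demange et al. (2019) quantified the dissipation needed to suppress them. More recently, Silvestri et al. (2026) used a normal-mode analysis to identify stable second-order configurations with weakly dissipative filters. Aguillon et al. (2026) proved an entropy inequality for a first-order splitting of a constant-density model. For exponential Runge–Kutta methods, Crouseilles et al. (2020) and Buvoli & Minion (2022) observed instability already on scalar oscillatory test equations. The former recommend Lawson methods, which do not preserve equilibria, and the latter a repartitioning which damps the fast waves.

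More is known for second-order equations whose slow force depends on the positions only. There, second-order schemes with good stability are obtained by averaging (García-Archilla et al., 1998; Hochbruck & Lubich, 1999; Gauckler, 2018) or by Chebyshev polynomials (Carle et al., 2020). This structure excludes advection.

To our knowledge, it has remained open whether there is a split-explicit method which leaves free fast waves undamped, preserves equilibria, and is stable for all skew-adjoint couplings under the CFL condition of the slow part. Preserving equilibria matters because the flows of interest are close to a balance of fast and slow forces.

We answer this question in both directions. No such method exists among those which sample the fast flow, whatever the number of stages (Theorem 2.1). If the slow terms are instead evaluated on polynomial averages of the fast flow, such methods exist for every order (Theorems 4.3 and 4.9).

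The construction uses known ingredients. We start from an implicit energy-conserving scheme similar to the exponential collocation methods of Wang & Wu (2019). We then estimate an explicit scheme as a perturbation of the implicit one, a device used for bulk–surface splittings by Altmann et al. (2023). The remaining growth is removed by the back-and-forth error compensation of Dupont & Liu (2003, 2007). The main new point is the design of the explicit step. It preserves equilibria, it stays close to an orthogonal map uniformly in the fast operator, and its adjoint is the same step taken backwards.

Section 2 formulates the problem and proves the negative result. Section 3 describes a spatial discretization of quasilinear systems. The new schemes are constructed and analyzed in Section 4 and applied to ocean and gas dynamics in Section 5. After the conclusion in Section 6, Appendix A replaces the exact fast solves by explicit substeps.

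## 2. Abstract formulation and sampling methods

### 2.1 Model problem and requirements

Let $X$ be a finite-dimensional real Hilbert space and consider

$$\dot y = Fy + A(y)y. \tag{2.1}$$

The fast operator $F$ is skew-adjoint, and no bound on its norm is assumed. For each $u\in X$, the slow operator $A(u)$ is linear. By the *linear case* we mean that $A(u)\equiv S$ is constant and skew-adjoint. A time step is then a linear map $y^{n+1}=Ry^n$. For a step size $\tau>0$ we write

$$t_n=n\tau,\qquad Z=\tau F,\qquad \varphi_j(z)=\sum_{k\ge0}\frac{z^k}{(k+j)!}.$$

One step may use a fixed number of applications of the slow operator and a fixed number of solves of the fast equation with polynomial forcing. We ask for three properties.

- **(R1)** If $A=0$, then $y^{n+1}=e^Zy^n$.
- **(R2)** If $Fy^n+A(y^n)y^n=0$, then $y^{n+1}=y^n$.
- **(R3)** There are $\sigma_0,C>0$ such that in the linear case $\|R^n\|\le C$ for all $n$, all $X$, and all $F,S$ with $\tau\|S\|\le\sigma_0$.

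### 2.2 Failure of sampling methods

With $N(y)=A(y)y$, consider methods with finitely many stages of the form

$$Y_k=\chi_k(Z)y^n+\tau\sum_{j<k}a_{kj}(Z)N(Y_j),\qquad y^{n+1}=e^Zy^n+\tau\sum_k b_k(Z)N(Y_k). \tag{2.2}$$

All coefficient functions are assumed bounded and continuous on the imaginary axis, with conjugate values at conjugate points. We call (2.2) a *sampling method* if every $\chi_k$ is a finite linear combination of exponentials $e^{cz}$ with $c\in\mathbb R$. This covers the usual explicit exponential Runge–Kutta methods. With exact fast solves, it also covers the Wicker–Skamarock scheme and the explicit methods of Sandu (2019).

**Theorem 2.1.** *Consider a sampling method which satisfies* (R2) *in the linear case. For every $\lambda>0$ and every sufficiently large $n$, there are skew-adjoint $F,S$ on $\mathbb R^4$ with $\tau\|S\|=\lambda/n$ and $\|R^n\|\ge\lambda$. In particular,* (R3) *fails.*

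*Proof.* Identify $\mathbb R^4$ with $\mathbb C^2$ and let $Z=\operatorname{diag}(\mathrm i\theta,0)$ with $\theta>0$. Since the coefficients are bounded,

$$R=e^Z+\sum_k b_k(Z)\,\tau S\,\chi_k(Z)+O(\tau^2\|S\|^2), \tag{2.3}$$

uniformly in $\theta$. Set $\beta(z)=\sum_kb_k(z)\chi_k(0)$.

We first identify $\beta$. For real $\alpha$, take

$$\tau S=\begin{bmatrix}0&-\alpha\\ \alpha&\mathrm i\alpha^2/\theta\end{bmatrix},\qquad y=\begin{bmatrix}\alpha/(\mathrm i\theta)\\1\end{bmatrix}.$$

Then $(F+S)y=0$, so $Ry=y$. The terms of order $\alpha$ in the first component give $\beta(\mathrm i\theta)=\varphi_1(\mathrm i\theta)$. By continuity, $\beta(0)=1$.

Now take $\tau S=\begin{bmatrix}0&-\alpha\\ \alpha&0\end{bmatrix}$ with $\alpha=\lambda/n$, and $\theta\in2\pi\mathbb N$. Then $e^Z=I$ and $\beta(\mathrm i\theta)=0$, so (2.3) becomes

$$R=I+\alpha\mu(\theta)D+O(\alpha^2),\qquad D=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad \mu(\theta)=\sum_kb_k(0)\chi_k(\mathrm i\theta).$$

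By Dirichlet's simultaneous approximation theorem, $\theta\in2\pi\mathbb N$ can be chosen such that $e^{\mathrm ic\theta}$ is arbitrarily close to $1$ for all the finitely many exponents $c$. Hence we can achieve $|\mu(\theta)-1|\le\alpha$, which gives $R=I+\alpha D+O(\alpha^2)$. Since $D^2=0$, it follows that $R^n=I+\lambda D+O(1/n)$. Finally, $\|I+\lambda D\|>\lambda$. ∎

For a hyperbolic problem with mesh size $h$ we have $\|S\|\sim1/h$. The amplification $\lambda$ is then reached at time $n\tau\sim\lambda h$, so (R3) cannot be rescued by restricting it to a fixed time interval.

## 3. Spatial discretization of quasilinear systems

The algebraic results of Section 4 hold for every system (2.1). For the nonlinear error analysis we consider

$$\partial_ty=\mathcal Fy+\sum_{j=1}^dA_j(y)\partial_jy+B(y)y \tag{3.1}$$

on the $d$-dimensional torus. The unknown is real and vector-valued, the matrices $A_j$ and $B$ depend smoothly on $y$, and each $A_j$ is symmetric. The operator $\mathcal F$ is any real Fourier multiplier with skew-Hermitian symbol. No constant below depends on $\mathcal F$.

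For $0<h\le1$, let $\pi_h$ be the projection onto the Fourier modes $|\xi|\le1/h$, and let $X$ be its range. The Fourier–Galerkin discretization has the form (2.1) with

$$F=\mathcal F|_X,\qquad A(u)v=\pi_h\Big(\sum_jA_j(u)\partial_jv+B(u)v\Big).$$

We use the same formula when $u,v\notin X$.

Fix $s>d/2+1$ and let $\Lambda=(1-\Delta)^{1/2}$. We write $\|v\|_k=\|\Lambda^{s+k}v\|_{L^2}$. The operator $F$ is skew-adjoint for each of these norms, and $\|v\|_{k+1}\le2h^{-1}\|v\|_k$ on $X$. The slow wave speed is measured by

$$a(u)=\max_x\Big(\sum_j|A_j(u(x))|^2\Big)^{1/2},$$

where $|\cdot|$ is the spectral norm.

**Lemma 3.1.** *Let $k\ge0$ and $\|u\|_k,\|\tilde u\|_k\le M$. With $C=C(M,k)$ independent of $h$,*

$$\|A(u)v\|_k\le C\|v\|_{k+1},\qquad \|(A(u)-A(\tilde u))v\|_k\le C\|u-\tilde u\|_k\|v\|_{k+1}. \tag{3.2}$$

*Moreover, on $(X,\|\cdot\|_0)$ there is a skew-adjoint operator $S(u)$ with $\|S(u)\|\le a(u)/h$ and $\|A(u)-S(u)\|\le C$.*

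*Proof.* The space $H^{s+k}$ is an algebra, and composition with a smooth function is Lipschitz continuous on its bounded sets. This gives (3.2). Next, define

$$S_0v=\tfrac12\pi_h\sum_j\big(A_j(u)\partial_jv+\partial_j(A_j(u)v)\big).$$

Integration by parts shows that $S_0$ is skew-adjoint on $(X,L^2)$ with norm at most $a(u)/h$. Put $S(u)=\Lambda^{-s}S_0\Lambda^s$. Then

$$\Lambda^s(A(u)-S(u))\Lambda^{-s}=\pi_h\Big(\sum_j[\Lambda^s,A_j(u)]\partial_j\Lambda^{-s}-\tfrac12\sum_j\big(\partial_jA_j(u)\big)+\Lambda^sB(u)\Lambda^{-s}\Big).$$

This is bounded in $L^2$ by Sobolev embedding and the commutator estimate $\|[\Lambda^s,f]g\|_{L^2}\le C\|f\|_{H^s}\|g\|_{H^{s-1}}$, valid for $s>d/2+1$ (Kato & Ponce, 1988). ∎

## 4. Back-and-forth splitting

### 4.1 Averaged fast solves

Fix $p\ge1$. Let $\mathcal P$ be the space of $X$-valued polynomials of degree less than $p$ on $[0,1]$, with the inner product of $L^2(0,1;X)$. Let $\Pi$ be the orthogonal projection onto $\mathcal P$. Operators on $X$ act on $\mathcal P$ pointwise.

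We denote by $E\colon X\to\mathcal P$ the embedding as constants, so that $E^*$ is the mean value. We also use the reflection $(Jf)(t)=f(1-t)$ and the monomials $e_j(t)=t^j/j!$. The averaged fast solve is the operator $V\colon\mathcal P\to\mathcal P$ given by

$$Vf=\Pi\Big(t\mapsto\int_0^te^{(t-t')Z}f(t')\,\mathrm dt'\Big).$$

It commutes with $Z$. If $u'=Zu+f$ and $u(0)=y$, then

$$\Pi u=Ey+V(ZEy+f). \tag{4.1}$$

**Lemma 4.1.** *The following statements hold for every skew-adjoint $Z$.*

1. *We have $\|V\|\le2/3$, $\|VZE\|\le13/8$ and $\|E^*ZV\|\le13/8$. These bounds persist if $V$ is applied to arbitrary $f\in L^2(0,1;X)$.*
2. *For $0\le j,k<p$ and $x\in X$,*
$$\int_0^1e_j(1-t)\,V(e_kx)(t)\,\mathrm dt=\varphi_{j+k+2}(Z)x. \tag{4.2}$$
*Moreover, $\|ZV\|\le C(p)$.*
3. *If $u\in\mathcal P$ and $u(0)=0$, then $V(u'-Zu)=u$.*
4. *We have $V^*=JV_-J$, where $V_-$ is the operator $V$ belonging to $-Z$.*

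*Proof.* Multiplication by $e^{-tZ}$ is an isometry which turns the integral into the Volterra operator. The latter has norm $2/\pi<2/3$. Further,

$$VZEy=\Pi(e^{tZ}y-y),\qquad E^*ZVf=\int_0^1(e^{(1-t)Z}-I)f(t)\,\mathrm dt.$$

By the spectral theorem, the squared norms of both operators are at most

$$\sup_\theta\int_0^1|e^{\mathrm i\theta t}-1|^2\,\mathrm dt=\sup_\theta\Big(2-2\frac{\sin\theta}{\theta}\Big)\le2+\frac2\pi<\Big(\frac{13}8\Big)^2.$$

This proves the first statement.

Formula (4.2) follows by expanding the exponential and using $\int_0^1e_j(1-t)e_k(t)\,\mathrm dt=1/(j+k+1)!$. Thus, up to fixed changes of basis, $V$ is the matrix with entries $\varphi_{j+k+2}(Z)$. The functions $\varphi_j$ are bounded on the imaginary axis and satisfy

$$\varphi_j(z)-z\varphi_{j+1}(z)=1/j!. \tag{4.3}$$

This bounds $ZV$. Applying (4.2) and (4.3) to $u=e_kx$ with $1\le k<p$ proves the third statement. The fourth follows from (4.2), because its right-hand side is symmetric in $j,k$ and $\varphi_j(Z)^*=\varphi_j(-Z)$. ∎

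The last statement says that $V^*$ is the averaged fast solve backwards in time.

### 4.2 An implicit conservative scheme

Let $c_1,\dots,c_p$ be the Gauss nodes of $[0,1]$. For $w\in\mathcal P$, define the linear operator $\mathcal A[w]\colon\mathcal P\to\mathcal P$ by

$$(\mathcal A[w]v)(c_i)=\tau A(w(c_i))\,v(c_i),\qquad i=1,\dots,p.$$

Gauss quadrature is exact for the inner product of $\mathcal P$. Hence $\|\mathcal A[w]\|=\tau\max_i\|A(w(c_i))\|$, and $\mathcal A[w]$ is skew-adjoint if all $A(w(c_i))$ are.

For an operator $\mathcal A$ on $\mathcal P$ with $\|\mathcal A\|<3/2$, consider the implicit scheme

$$v=Ey+V(ZEy+\mathcal Av),\qquad Qy=y+E^*(Z+\mathcal A)v. \tag{4.4}$$

It is uniquely solvable, since $\|V\mathcal A\|<1$.

**Lemma 4.2.** *If $\mathcal A$ is skew-adjoint, then $Q$ is orthogonal.*

*Proof.* Let $u'=Zu+\mathcal Av$ with $u(0)=y$. By (4.1) we have $\Pi u=v$, and integration over $[0,1]$ gives $u(1)=Qy$. As $\mathcal Av\in\mathcal P$,

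$$\|u(1)\|^2-\|y\|^2=2\langle\mathcal Av,u\rangle=2\langle\mathcal Av,v\rangle=0.\qquad∎$$

### 4.3 The explicit scheme

Fix $m\ge2$. The *forward map* $\Psi_+$ replaces the implicit equation in (4.4) by $m$ sweeps:

$$v_0=Ey,\qquad v_{j+1}=Ey+V(ZEy+\mathcal Av_j),\qquad \Psi_+y=y+E^*(Z+\mathcal A)v_m. \tag{4.5}$$

The *backward map* $\Psi_-$ is defined by the same formulas with $(Z,\mathcal A,V)$ replaced by $(-Z,-\mathcal A,V^*)$. We set

$$R=\Psi_+\big(I+\tfrac12(I-\Psi_-\Psi_+)\big). \tag{4.6}$$

When $\mathcal A=\mathcal A[w]$, we write $R[w]$.

A time step for (2.1) first predicts the coefficients of the slow operator and then applies (4.6):

$$\begin{gathered}w_0=Ey^n,\qquad w_{j+1}=Ey^n+V(ZEy^n+\mathcal A[w_j]w_j),\\ w(y^n)=w_{p-1},\qquad y^{n+1}=R[w(y^n)]\,y^n.\end{gathered} \tag{4.7}$$

This takes at most $p(p+3m+2)$ applications of the slow operator and $p-1+3m$ fast solves. In the linear case the predictor is not needed.

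Put $L=Z+\mathcal A$. Since $v_{j+1}-v_j=(V\mathcal A)^jVLEy$, we have

$$\Psi_+=I+E^*LE+E^*L\sum_{j=0}^{m-1}(V\mathcal A)^jVLE. \tag{4.8}$$

The terms without $\mathcal A$ add up to $I+Z+Z^2\varphi_2(Z)=e^Z$. In all other terms, each $Z$ stands next to a factor $V$ of its own. The same holds for $\Psi_-$. Together with Lemma 4.1, this gives the following fact.

**(B)** *The maps $\Psi_\pm$ and $R$ are sums of a fixed number of products whose factors are $\mathcal A$ and the operators $e^{\pm Z}$, $E$, $E^*$, $V$, $V^*$, $ZV$, $ZV^*$. The latter are bounded independently of $Z$.*

### 4.4 Stability

**Theorem 4.3.** *The scheme* (4.7) *satisfies* (R1) *and* (R2)*. If $\mathcal A$ is skew-adjoint and $\sigma=\|\mathcal A\|\le1/2$, then*

$$(1-2\delta^2)\|y\|\le\|Ry\|\le\|y\|\qquad\text{with}\quad\delta=9\,(2\sigma/3)^m. \tag{4.9}$$

*In particular,* (R3) *holds with $\sigma_0=1/2$ and $C=1$. For nonlinear problems with skew-adjoint $A(u)$, we have $\|y^{n+1}\|\le\|y^n\|$ whenever $\tau\|A(u)\|\le1/2$ at the $p$ predicted states $u=w(y^n)(c_i)$.*

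*Proof.* If $\mathcal A=0$, then $\Psi_\pm=e^{\pm Z}$ and $R=e^Z$. If $y$ is an equilibrium, then all $w_j$ equal $Ey$ and $LEy=0$. Hence $\Psi_\pm y=y$ and $Ry=y$.

Now let $\mathcal A$ be skew-adjoint. Then $L^*=-L$, and taking the adjoint in (4.8) gives

$$\Psi_+^*=I-E^*LE+E^*L\sum_{j=0}^{m-1}(-V^*\mathcal A)^jV^*LE=\Psi_-. \tag{4.10}$$

The implicit map $Q$ is given by (4.8) with the full Neumann series. Therefore

$$Q-\Psi_+=(E^*LV)\,\mathcal A\,(V\mathcal A)^{m-1}(I-V\mathcal A)^{-1}\,(VLE).$$

By Lemma 4.1, we have $\|V\mathcal A\|\le2\sigma/3\le1/3$, and both outer factors have norm at most $13/8+1/3$. Thus

$$\|Q-\Psi_+\|\le\Big(\frac{47}{24}\Big)^2\,\frac32\,\sigma\Big(\frac{2\sigma}3\Big)^{m-1}\le\delta\le1. \tag{4.11}$$

Since $Q$ is orthogonal, the singular values of $\Psi_+$ lie in $[1-\delta,1+\delta]\subseteq[0,2]$.

By (4.10), $R=\frac12\Psi_+(3I-\Psi_+^*\Psi_+)$. The singular values of $R$ are therefore the numbers $|g(x)|$, where $x$ is a singular value of $\Psi_+$ and $g(x)=x(3-x^2)/2$. The identities

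$$1-g(x)=\tfrac12(1-x)^2(2+x),\qquad 1+g(x)=\tfrac12(2-x)(1+x)^2$$

show that $|g(x)|\le1$ and $g(x)\ge1-2\delta^2$ for these $x$. ∎

The last step is the operator form of the scalar stability argument of Dupont & Liu (2007). The map $g$ also underlies the orthogonalization iteration of Björck & Bowie (1971).

**Remark 4.4.** The loss of norm per step is $O((\tau\|S\|)^{2m})$ at all frequencies, and the scheme has no damping parameter. Some loss is unavoidable for methods of the form (2.2). For $F=0$, the map $R$ is a nonconstant polynomial in $\tau S$, which cannot have modulus one on an interval of the imaginary axis.

### 4.5 Convergence analysis

We begin with the linear case, where no assumption on the origin of $F$ and $S$ is needed.

**Proposition 4.5.** *In the linear case, let $\sigma=\tau\|S\|\le1/2$ and $y^0=y(0)$. Suppose that $\|S\dot y\|\le M$ and $\|Sy^{(p)}\|\le M$ on $[0,t_n]$. Then*

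$$\|y(t_n)-y^n\|\le12\,t_nM\big(\tau^p+(2\sigma/3)^{m-1}\tau\big).$$

*Proof.* Consider a step starting at $t_k$. Put $u(t)=y(t_k+t\tau)$, $W=\Pi u$ and $\zeta=\tau S(u-W)$. Then $\|\zeta\|\le\tau^{p+1}M$, and

$$W=Eu(0)+V(ZEu(0)+\mathcal AW+\zeta),\qquad u(1)=u(0)+E^*(Z+\mathcal A)W.$$

Let $v_j$ be the sweeps (4.5) started from $u(0)$, and put $d_j=\mathcal A(v_j-W)$. Then $v_{j+1}-W=V(d_j-\zeta)$ and $\|d_0\|\le\tau^2M$. Hence

$$\|d_j\|\le(2\sigma/3)^j\tau^2M+\tfrac12\|\zeta\|.$$

By Lemma 4.1, the local error

$$\Psi_+u(0)-u(1)=E^*ZV(d_{m-1}-\zeta)+E^*d_m$$

has norm at most $\epsilon=3\tau M(\tau^p+(2\sigma/3)^{m-1}\tau)$. Reversing time gives the same bound for $\Psi_-u(1)-u(0)$.

For any $x_0,x_1\in X$ we have

$$Rx_0-x_1=\big(I-\tfrac12\Psi_+\Psi_-\big)(\Psi_+x_0-x_1)-\tfrac12\Psi_+(\Psi_-x_1-x_0). \tag{4.12}$$

As $\|\Psi_\pm\|\le2$, the local error of $R$ is at most $4\epsilon$. Since $\|R\|\le1$, the local errors add up to the claimed bound. ∎

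The second error term decays geometrically in $m$. In the setting of Section 3 it can be removed for fixed $m\ge p$, even for nonlinear problems. We work in that setting from now on and use the norms $\|\cdot\|_k$ also on $\mathcal P$. The operators listed in (B) commute with $\Lambda$, so they are uniformly bounded in all these norms. We use freely that nodal values and the $L^2(0,1)$ norm give equivalent norms on $\mathcal P$.

**Lemma 4.6 (Stability).** *Let $M,c>0$ and $\tau\le ch$. The following statements hold with constants depending on $M$ and $c$, but not on $\mathcal F$, $\tau$ or $h$.*

1. *The predictor $y\mapsto w(y)$ is bounded and Lipschitz continuous in $\|\cdot\|_0$ on the ball $\|y\|_0\le M$.*
2. *If $\|w\|_0\le M$ and $\tau a(w(c_i))\le h/2$ for all $i$, then $\|R[w]y\|_0\le(1+C\tau)\|y\|_0$.*

*Consequently, for every $M$ there are $c_0,T_0>0$, independent of $\mathcal F$ and $h$, such that $\tau\le c_0h$ and $\|y^0\|_0\le M$ imply $\|y^n\|_0\le2M$ for $t_n\le T_0$.*

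*Proof.* By (3.2) and the inverse inequality, $w\mapsto\mathcal A[w]w$ is bounded and Lipschitz continuous on bounded sets, with constants $C\tau/h$. The first statement follows by induction in (4.7).

For the second, let $\mathcal S$ act at the node $c_i$ as $\tau S(w(c_i))$, with $S(\cdot)$ from Lemma 3.1. Then $\mathcal S$ is skew-adjoint for $\|\cdot\|_0$, with $\|\mathcal S\|\le1/2$ and $\|\mathcal A[w]-\mathcal S\|\le C\tau$. The map (4.6) built from $\mathcal S$ is a contraction by Theorem 4.3. By (B), it differs from $R[w]$ by at most $C\tau$.

Finally, let $\tau\le h$ and $\|y^n\|_0\le2M$. The first statement and Sobolev embedding give $a(w(y^n)(c_i))\le a_0$ for some $a_0=a_0(M)>0$. With $c_0=\min\{1,1/(2a_0)\}$, the second statement applies. The claim follows by induction with $T_0=(\log2)/C$. ∎

This bound holds for data with fast waves of any amplitude. For convergence of order $p$, we require the solution to vary on the slow time scale.

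**Assumption 4.7.** Let $\ell\ge1$ and $q=p+\ell+1$. Equation (3.1) has a solution $y\in C^{p+1}([0,T];H^{s+q})$ with $\|\partial_t^jy(t)\|_q\le M$ for $0\le j\le p+1$. Moreover, there are constants $a_1<a_*$ such that $a(y(t))\le a_1$ on $[0,T]$ and

$$\tau a_*\le h/2. \tag{4.13}$$

We write $Y=\pi_hy$ and $\rho=\tau^p+h^\ell$.

**Lemma 4.8 (Local error).** *Let Assumption 4.7 hold, let $m\ge\max\{p,2\}$, and let $t_{n+1}\le T$. Put $Y_0=Y(t_n)$ and $Y_1=Y(t_{n+1})$, and let $W\in\mathcal P$ interpolate $t\mapsto Y(t_n+t\tau)$ at the Gauss nodes. Then*

$$\|w(Y_0)-W\|_0\le C\rho,\qquad\|R[W]Y_0-Y_1\|_0\le C\tau\rho.$$

*Proof.* *Step 1: the fast solve with exact forcing.* We have $\dot Y=FY+f$ with $f=A(y)y$. For $j\le p$, both $f^{(j)}$ and $FY^{(j)}=Y^{(j+1)}-f^{(j)}$ are bounded in $\|\cdot\|_{q-1}$. In this step, all $O(\cdot)$ terms refer to that norm.

Let $G\in\mathcal P$ interpolate $\tau f(t_n+t\tau)$ at the Gauss nodes, and put

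$$U=EY_0+V(ZEY_0+G).$$

Let $\widehat W,\widehat G\in\mathcal P$ be the Taylor polynomials of $Y(t_n+t\tau)$ and $\tau f(t_n+t\tau)$ at $t=0$. Then $W-\widehat W=O(\tau^p)$ and $G-\widehat G=O(\tau^{p+1})$. Differentiating the equation for $Y$ gives

$$Z\widehat W+\widehat G=\widehat W'+\tau^pe_{p-1}Y^{(p)}(t_n). \tag{4.14}$$

Applying the third statement of Lemma 4.1 to $\widehat W-EY_0$, we obtain

$$U-\widehat W=\tau^pV\big(e_{p-1}Y^{(p)}(t_n)\big)+V(G-\widehat G).$$

Thus $U-\widehat W=O(\tau^p)$. Since $FY^{(p)}$ and $ZV$ are bounded, we also have $Z(U-\widehat W)=O(\tau^{p+1})$. The mean value of the right-hand side of (4.14) is $Y_1-Y_0+O(\tau^{p+1})$. Altogether,

$$U-W=O(\tau^p),\qquad Y_0+E^*(ZU+G)-Y_1=O(\tau^{p+1}). \tag{4.15}$$

*Step 2: the sweeps.* Let $0\le k\le p$. By (3.2),

$$\|\mathcal A[W]W-G\|_k\le C\tau\max_t\|y(t)-Y(t)\|_{k+1}\le C\tau h^\ell.$$

Let $v_j$ be the sweeps (4.5) for $\mathcal A[W]$, started from $Y_0$, and put $d_j=\mathcal A[W]v_j-G$. Then $v_{j+1}-U=Vd_j$, and hence

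$$\|d_j\|_k\le C\tau\big(\|v_j-W\|_{k+1}+h^\ell\big),\qquad\|v_{j+1}-W\|_k\le C\tau\|v_j-W\|_{k+1}+C\rho. \tag{4.16}$$

Starting from $\|v_0-W\|_p\le C\tau$, induction gives

$$\|v_j-W\|_{p-j}\le C(\tau^{j+1}+\rho),\qquad 0\le j\le p-1.$$

In particular, $\|v_{p-1}-W\|_1\le C\rho$. For the remaining sweeps we use (4.16) with $k=1$, together with $\tau\|\cdot\|_2\le C\|\cdot\|_1$ on $X$, which follows from (4.13). This yields $\|v_j-W\|_1\le C\rho$ and $\|d_j\|_0\le C\tau\rho$ for $p-1\le j\le m$.

The same induction applies to the predictor. At each stage it shows that $\|w_j\|_{p-j}$ is bounded, so that

$$\|\mathcal A[w_j]w_j-\mathcal A[W]W\|_{p-j-1}\le C\tau\|w_j-W\|_{p-j}$$

by (3.2). This proves the first estimate of the lemma.

*Step 3: forward and backward errors.* By (4.15),

$$\Psi_+Y_0-Y_1=E^*(ZVd_{m-1}+d_m)+O(\tau^{p+1}),$$

so $\|\Psi_+Y_0-Y_1\|_0\le C\tau\rho$. The Gauss nodes are symmetric and $V^*=JV_-J$. Hence $\Psi_-$ is the forward map for the time-reversed equation with coefficient polynomial $JW$. The same argument therefore gives $\|\Psi_-Y_1-Y_0\|_0\le C\tau\rho$. The maps $\Psi_\pm$ are bounded by (B), (3.2) and (4.13). Identity (4.12) now proves the second estimate. ∎

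**Theorem 4.9.** *Let Assumption 4.7 hold, let $m\ge\max\{p,2\}$, and let $y^0=\pi_hy(0)$. There are $h_0,C>0$, independent of $\mathcal F$, $\tau$ and $h$, such that the scheme* (4.7) *satisfies*

$$\|y(t_n)-y^n\|_{H^s}\le C\,(\tau^p+h^\ell)\qquad\text{for }h\le h_0\text{ and }t_n\le T.$$

*Proof.* Put $\epsilon^n=y^n-Y(t_n)$ and $w=w(y^n)$, and use the notation of Lemma 4.8. If $\|\epsilon^n\|_0\le1$, Lemmas 4.6 and 4.8 give

$$\|w-W\|_0\le C(\|\epsilon^n\|_0+\rho). \tag{4.17}$$

By Sobolev embedding, there is thus a fixed $\epsilon_*\in(0,1]$ such that $\|\epsilon^n\|_0+\rho\le\epsilon_*$ implies $a(w(c_i))\le a_*$ for all $i$. Assume that this smallness condition holds at step $n$, and write

$$\epsilon^{n+1}=R[w]\epsilon^n+(R[w]-R[W])Y_0+(R[W]Y_0-Y_1).$$

The first term is at most $(1+C\tau)\|\epsilon^n\|_0$ by Lemma 4.6. The third is at most $C\tau\rho$ by Lemma 4.8.

For the second term, use (B) and replace the factors $\mathcal A[w]$ by $\mathcal A[W]$ one at a time. Each resulting product contains exactly one factor $\mathcal A[w]-\mathcal A[W]$, with copies of $\mathcal A[w]$ only to its left and copies of $\mathcal A[W]$ only to its right. By (3.2) and (4.13), the factors on the right are bounded in $\|\cdot\|_1$, and those on the left in $\|\cdot\|_0$. Hence

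$$\|(R[w]-R[W])Y_0\|_0\le C\tau\|w-W\|_0\|Y_0\|_1.$$

With (4.17) we arrive at

$$\|\epsilon^{n+1}\|_0\le(1+C\tau)\|\epsilon^n\|_0+C\tau\rho.$$

Since $\epsilon^0=0$, this gives $\|\epsilon^{n+1}\|_0\le Ce^{CT}\rho$. For $h\le h_0$ small enough, the smallness condition therefore holds at every step by induction. Adding the projection error $\|y-Y\|_0\le Ch^\ell$ completes the proof. ∎

## 5. Applications

### 5.1 Barotropic–baroclinic splitting

Consider a basin $-H(x)<z<0$ with impermeable walls. The hydrostatic equations, linearized about a stratified state of rest, read

$$\begin{aligned}\partial_tu&=-g\nabla\eta-fu^\perp+\nabla\int_z^0b\,\mathrm dz',\\ \partial_t\eta&=-\operatorname{div}\int_{-H}^0u\,\mathrm dz,\\ \partial_tb&=N_b^2\operatorname{div}\int_{-H}^zu\,\mathrm dz'.\end{aligned}$$

Here $u$ is the horizontal velocity, $\eta$ the surface elevation, $b$ the buoyancy, $f$ the Coriolis parameter, and $N_b>0$ the buoyancy frequency.

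Let $F$ consist of the term $-g\nabla\eta$ and the equation for $\eta$, and let $S$ contain the rest. Both are skew-symmetric for the energy

$$\iint\big(|u|^2+b^2/N_b^2\big)\,\mathrm dx\,\mathrm dz+g\int\eta^2\,\mathrm dx.$$

The operator $F$ involves only $\eta$ and the depth average of $u$, so all fast solves are two-dimensional.

Take any spatial discretization which retains this skew-symmetry. By Theorem 4.3, the discrete energy never increases if $\tau\|S\|\le1/2$. This condition involves only the internal waves and the rotation. All discrete steady states, including geostrophic ones, are preserved, and Proposition 4.5 bounds the error.

No condition on the topography, the coastline or the stratification is needed. Hence the instability of the depth-averaged splitting can be avoided without a dissipative barotropic filter and without computing the true barotropic mode.

### 5.2 Low Mach and low Froude number flows

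Consider the isentropic Euler equations with adiabatic exponent $\gamma>1$ and Mach number $\varepsilon$. Put $\vartheta=(\gamma-1)/2$ and write the scaled sound speed as $1+\varepsilon\vartheta\psi$. The equations become

$$\begin{aligned}\partial_t\psi&=-\varepsilon^{-1}\operatorname{div}u-u\cdot\nabla\psi-\vartheta\psi\operatorname{div}u,\\ \partial_tu&=-\varepsilon^{-1}\nabla\psi-u\cdot\nabla u-\vartheta\psi\nabla\psi.\end{aligned}$$

This has the form (3.1), with $\mathcal F$ collecting the terms of order $\varepsilon^{-1}$. The case $\gamma=2$ gives the shallow water equations, and a Coriolis term with constant parameter of any size may be added to $\mathcal F$.

Lemma 4.6 is then a discrete counterpart of the uniform Sobolev bounds of Klainerman & Majda (1981). Assumption 4.7 describes the well-prepared flows of the bounded derivative principle (Browning & Kreiss, 1982). For these flows, Theorem 4.9 gives order $p$ uniformly in $\varepsilon$, under an advective CFL condition and without divergence damping.

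## 6. Conclusion

Exactness for the fast waves, preservation of equilibria, and uniform stability are incompatible for one-step methods which sample the fast flow. They are compatible, at every order, for methods which average it.

Three limitations remain. The contraction result concerns skew-adjoint operators and does not cover physical dissipation. Order $p$ with a fixed number of sweeps is proved for periodic, slowly varying solutions. Finally, a step is several times as expensive as a step of the damped schemes in current use. We have not optimized this cost and report no computations.

## Appendix A. Explicit substepping

We now remove the exact fast solves. Choose $\nu\ge2p-1$ with $\nu\equiv3\pmod4$, and let $T_\nu$ be the Taylor polynomial of $e^z$ of degree $\nu$. For a number $K$ of substeps, put

$$r(z)=T_\nu(z/K)^K,\qquad\varphi_j^r(z)=z^{-j}\Big(r(z)-\sum_{k<j}\frac{z^k}{k!}\Big),\qquad j\le2p.$$

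Since $r(z)=e^z+O(z^{2p})$, the $\varphi_j^r$ are polynomials. Define $V_r$ by (4.2) with $\varphi_j$ replaced by $\varphi_j^r$.

Applying $V_r$ or $V_r^*$ takes $O(K)$ applications of $F$. It amounts to $K$ Taylor steps for the fast equation, augmented by linear equations which generate the polynomial forcing and accumulate the moments of the solution.

**Theorem A.1.** *There is $K_0=K_0(p,m)$ such that the following holds for $K\ge K_0(1+\tau\|F\|)$. The scheme* (4.7) *with $V_r$ in place of $V$ preserves equilibria, and $\|R\|\le1$ for every skew-adjoint $\mathcal A$ with $\|\mathcal A\|\le1/3$. Lemma 4.6 and Theorem 4.9 remain valid with $h/2$ replaced by $h/3$ in the CFL conditions.*

*Proof.* As $\nu+1$ is divisible by $4$,

$$|T_\nu(\mathrm i\theta)|^2=1-\frac{2\,\theta^{\nu+1}}{(\nu+1)!}+O(\theta^{\nu+2}).$$

For large $K_0$ we therefore have $|T_\nu(z/K)|\le1$ on the spectrum of $Z$, and so $\|r(Z)\|\le1$. On the same set, telescoping gives

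$$|r(z)-e^z|\le|z|^{\nu+1}K^{-\nu}\le K_0^{-\nu}\min\{|z|,|z|^{2p}\}.$$

Hence $|\varphi_j^r(z)-\varphi_j(z)|\le K_0^{-\nu}\min\{1,|z|^{-1}\}$ for $2\le j\le2p$. By (4.2),

$$\|V_r-V\|+\|Z(V_r-V)\|\le CK_0^{-\nu}. \tag{A.1}$$

The polynomials $\varphi_j^r$ satisfy (4.3), and $V_r$ commutes with $Z$. The proofs of the third and fourth statements of Lemma 4.1 thus apply to $V_r$. The proofs of (R2), (4.8) and (4.10) are unchanged, and (B) holds with $r(\pm Z)$ in place of $e^{\pm Z}$.

Now let $\mathcal A$ be skew-adjoint with $\|\mathcal A\|\le1/3$. The solution of (4.4) satisfies $v=\Pi(e^{tZ}y)+V\mathcal Av$, so $\|v\|\le\frac97\|y\|$. By variation of constants, $\|(Q-e^Z)y\|\le\|\mathcal Av\|\le\frac37\|y\|$. With (4.11), the exact forward map satisfies

$$\|\Psi_+-e^Z\|\le\tfrac49+\tfrac37=\tfrac{55}{63}.$$

Let $\Psi_+^r$ be the forward map with substeps. Then $\Psi_+^r-r(Z)$ is the same expression in $V_r$ and $ZV_r$ as $\Psi_+-e^Z$ is in $V$ and $ZV$. By (A.1),

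$$\|\Psi_+^r\|\le1+\tfrac{55}{63}+CK_0^{-\nu}\le2$$

for large $K_0$. Since $|g|\le1$ on $[0,2]$, the singular value argument in the proof of Theorem 4.3 gives $\|R\|\le1$.

The proofs of Lemmas 4.6 and 4.8 and of Theorem 4.9 use only this contraction property, fact (B), the commutation of $V$ with $Z$ and $\Lambda$, and the third and fourth statements of Lemma 4.1. All of these hold for $V_r$. ∎
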